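\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\CC}{{\mathbf C}}
\nc{\Z}{{\mathbf Z}}
\nc{\PP}{{\mathbf P}}
\nc{\FF}{{\mathbf F}}
\nc{\VV}{{\mathbb V}}
\nc{\g}{{\mathfrak g}}
\nc{\h}{{\mathfrak h}}
\nc{\m}{{\mathfrak m}}
\nc{\n}{{\mathfrak n}}
\nc{\cO}{{\mathcal O}}
\nc{\cL}{{\mathcal L}}
\nc{\cZ}{{\mathcal Z}}
\nc{\Hom}{\operatorname{Hom}}
\nc{\Ext}{\operatorname{Ext}}
\nc{\Ker}{\operatorname{Ker}}
\nc{\Coker}{\operatorname{Coker}}
\nc{\Soc}{\operatorname{Soc}}
\nc{\map}{\longrightarrow}

\nc{\Lemma}{{\bf Lemma:}\ }
\nc{\Theorem}{{\bf Theorem:}\ }
\nc{\Cor}{{\bf Corollary:}\ }
\nc{\Def}{{\bf Definition:}\ }
\nc{\Prop}{{\bf Proposition:}\ }
\nc{\Rem}{{\bf Remark:}\ }
\nc{\dok}{{\bf Proof.}\ }
\nc{\ssn}{\subsection{}}
\nc{\sssn}{\subsubsection{}}

\title{Intertwining operators for complex groups and Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

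\begin{document}
\maketitle

\section{Introduction}
The problem of counting the intertwining operators between two principal
series representations of a semisimple Lie group goes back to F.~Bruhat [Br].
For complex groups the standard operators, those attached to elements of the
Weyl group, are well understood (see [Du]). At reducible parameters there are
further operators. They include all homomorphisms between Verma modules and,
more generally, between twisted Verma modules (see [Ir], [AL]).

In [St] C.~Stroppel showed that twisted Verma modules have only scalar
endomorphisms and found a pair of them with more than one independent
homomorphism. Later N.~Abe [Ab] determined for which pairs of principal series
of a complex group a nonzero intertwining operator exists. As far as we know,
the number of independent operators has been known only in special cases.

\ssn
In this paper we compute that number for every pair of principal series of
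every connected complex semisimple group. The parameters are allowed to be
singular and nonintegral. The answer is the total rank of the Chow groups of an
explicit variety.

The principal series $I(\lambda,\mu)$ depend on two weights with integral
difference. Let $W_\Lambda$ be their integral Weyl group. A standard argument
(see~\ref{reduce}) reduces the problem to the spaces
$\Hom(I(\lambda,\mu),I(\lambda',\mu'))$ with $\lambda'\in W_\Lambda\lambda$
and $\mu'\in W_\Lambda\mu$.

\sssn\label{X}
Let $H$ be a connected complex reductive group whose root system consists of
the integral roots, and let $B,B^-\subset H$ be opposite Borel subgroups. Denote
by $\lambda_0$ the dominant weight in $W_\Lambda\lambda$ and by
$P_\lambda\supset B$ the parabolic subgroup corresponding to the stabilizer
of $\lambda_0$. To a weight $w\lambda_0$ we attach the point
$e_{w\lambda_0}=wP_\lambda\in H/P_\lambda$. The same notation is used
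for $\mu$. In $Y=H/P_\lambda\times H/P_\mu$ consider the Schubert cells
$$
S^-=B^-e_\lambda\times B^-e_\mu,\qquad S^+=Be_{\lambda'}\times Be_{\mu'}.
$$
The group $H$ acts on $Y$ diagonally. Put
$$
X=\{(h,y)\in H\times S^+\ |\ hy\in S^-\}.
$$
For a possibly reducible variety we write $A_*$ for the sum of its Chow groups
of all dimensions, with coefficients in $\CC$.

\sssn\label{main}
\Theorem
There is an isomorphism of vector spaces
$$
\Hom(I(\lambda,\mu),I(\lambda',\mu'))^*\cong A_*(X).
$$

In particular the number of independent operators is at least the number of
irreducible components of $X$. We deduce that for $SL_{2r}(\CC)$ it can be as
large as $r!$, even at the infinitesimal character of the trivial
representation. The proof also presents the space as an explicit subquotient of
a Bott--Samelson module. We do not obtain a positive combinatorial rule for its
dimension.

As a complement we decide when an invertible operator exists, in the case of
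regular integral parameters.

\sssn\label{iso}
\Theorem
Let $\lambda$ and $\mu$ be regular and integral. Then
$I(\lambda,\mu)\cong I(\lambda',\mu')$ if and only if
$(\lambda',\mu')=(w\lambda,w\mu)$ for an element $w$ of the Weyl group such that
$$
\langle\lambda,\alpha^\vee\rangle\langle\mu,\alpha^\vee\rangle<0
\quad\text{whenever }\alpha>0\text{ and }w\alpha<0.
$$

\ssn
The tools are taken from earlier work. We build principal series by means of
Irving's shuffling functors [Ir], applied on both sides of a bimodule. The ones
on the right play the part of the twisting functors of [Ar], [AL]. The passage
to geometry rests on Soergel's theory [So]. The idea that Rouquier complexes of
positive braids [Ro] compute the weight filtration on the cohomology of
varieties of flags is familiar from link homology (see [WW], [Tr], [GL]). Our
observation is that every space of intertwining operators comes from the last
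term of such a complex, with two extra parabolic factors.

\ssn
The paper is organized as follows. In the second section we collect the facts
on principal series that we need and obtain each principal series in two ways,
as an iterated cokernel and as an iterated kernel. In the third section we
combine the two constructions and reduce the problem to a computation in
category $\cO$. In the fourth section we carry out this computation on a
Bott--Samelson variety and prove Theorem~\ref{main}. The fifth section contains
corollaries and examples. In the sixth section we prove Theorem~\ref{iso}.

\section{Principal series and translation functors}

\subsection{General setting.}
Let $\g$ be a complex semisimple Lie algebra with a fixed triangular
decomposition, Cartan subalgebra $\h$, Weyl group $W$, weight lattice $P$ and
root lattice $Q$. Put $U=U(\g)$. We denote by $\Delta(\lambda)$ the Verma module
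of highest weight $\lambda-\rho$, by $\nabla(\lambda)$ its dual in $\cO$, and
by $\m_\lambda$ its annihilator in the centre of $U$. A weight $\lambda$ is
{\em dominant} if $\langle\lambda,\alpha^\vee\rangle\notin\Z_{<0}$ for all
$\alpha>0$.

Harish-Chandra modules for the simply connected group with Lie algebra $\g$ are
the same as finitely generated $U$-bimodules with locally finite adjoint action.
Their {\em $K$-types} are the simple summands for this action. The symbol $\Hom$
without a subscript refers to bimodules. For $N,N'\in\cO$ let $\cL(N,N')$ be the
part of $\Hom_\CC(N,N')$ on which the adjoint action is locally finite. For a
finite dimensional $\g$-module $F$ we have
\begin{equation}\label{types}
\Hom_\g(F,\cL(N,N'))=\Hom_\g(F\otimes N,N').
\end{equation}

\sssn
\Def
For $\lambda-\mu\in P$ put $I(\lambda,\mu)=\cL(\Delta(\mu),\nabla(\lambda))$.

These are precisely the Harish-Chandra modules of the representations induced
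from characters of a Borel subgroup (see [Du] and [J2], Chapter 6).

\sssn\label{facts}
We recall the following facts from [Du].

(i) $I(\lambda,\mu)$ has finite length. A $K$-type $F$ occurs in it with
multiplicity $\dim F_{\lambda-\mu}$. The minimal $K$-type, of extremal weight
$\lambda-\mu$, occurs once. The composition factor containing it determines
$(\lambda,\mu)$ up to the diagonal action of $W$.

(ii) The modules $I(\lambda+\xi,\mu+\xi)$, $\xi\in\h^*$, are realized on one
space, with a fixed adjoint action and a bimodule structure polynomial in $\xi$.
They are simple for $\xi$ outside a countable union of hyperplanes.

(iii) Let $\alpha$ be a simple root. Put
$p=\langle\lambda,\alpha^\vee\rangle$, $q=\langle\mu,\alpha^\vee\rangle$,
$j_0=|p-q|/2$ and $t=(p+q)/2+\langle\xi,\alpha^\vee\rangle$. There is a rational
family of intertwining operators
$$
I(\lambda+\xi,\mu+\xi)\map I(s_\alpha(\lambda+\xi),s_\alpha(\mu+\xi)).
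$$
Decompose the multiplicity space of each $K$-type according to the spin
$j\in j_0+\Z_{\ge0}$ of the subalgebra $\mathfrak{sl}_2$ attached to $\alpha$.
Up to an isomorphism independent of $\xi$, the operator acts on the part of
spin $j$ by the scalar
$$
\prod_{i=j_0+1}^{j}\frac{i+t}{i-t}.
$$
Thus it is defined and invertible at $\xi=0$ unless $p$ and $q$ are nonzero
integers of the same sign.

\sssn\label{reduce}
Put $\Lambda=\lambda+P=\mu+P$. Let $W_\Lambda$ be the Weyl group of the roots
$\alpha$ with $\langle\lambda,\alpha^\vee\rangle\in\Z$. It equals
$\{w\in W\,|\,w\lambda-\lambda\in Q\}$ (see [J1], Chapter 1).

\Lemma
Suppose that there is a nonzero map from $I(\lambda,\mu)$ to a principal
series $I'$. Then $I'\cong I(\lambda',\mu')$ with
$\lambda'\in W_\Lambda\lambda$ and $\mu'\in W_\Lambda\mu$.

\dok
Write $I'=I(\lambda',\mu')$. Comparison of central characters gives
$\lambda'\in W\lambda$ and $\mu=w\mu'$ for some $w\in W$. Write $w=w_1u$, where
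$u$ lies in the integral Weyl group of $\mu'$ and $w_1$ keeps the positive
integral roots of $\mu'$ positive. Applying~\ref{facts}(iii) along a reduced
expression of $w_1$ we get $I'\cong I(w_1\lambda',w_1\mu')$. Since
$w_1\mu'\in W_\Lambda\mu$, we may assume that $\mu'\in W_\Lambda\mu$. The two
modules have a common $K$-type, so $\lambda'-\mu'\equiv\lambda-\mu$ modulo $Q$.
Hence $\lambda'-\lambda\in Q$ and $\lambda'\in W_\Lambda\lambda$. \qed

So Theorem~\ref{main} covers all pairs of principal series. Until the end of
the fourth section simple reflections, lengths and the longest element $w_0$
refer to $W_\Lambda$. We fix a dominant regular weight $\nu\in\Lambda$ and put
$\m=\m_\nu$.

\subsection{Translation functors.}
We use the standard facts from [J1], Chapter 2. Let $\kappa\in\Lambda$ be
dominant. The translation functor $T_\kappa$ from the central character of $\nu$
to that of $\kappa$ is tensoring with a finite dimensional module $F$ followed
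by a projection to a generalized central character. The translation
$T_\kappa^*$ in the opposite direction uses $F^*$. It is left and right adjoint
to $T_\kappa$, the adjunctions being given by evaluation and coevaluation. For
$w\in W_\Lambda$ we have $T_\kappa\Delta(w\nu)=\Delta(w\kappa)$ and
$T_\kappa\nabla(w\nu)=\nabla(w\kappa)$. Put $\theta_\kappa=T_\kappa^*T_\kappa$.
In the Grothendieck group
\begin{equation}\label{class}
[\theta_\kappa\Delta(w\nu)]=\sum_{u\kappa=\kappa}[\Delta(wu\nu)].
\end{equation}

\sssn
For each simple reflection $s$ choose $\kappa$ with stabilizer $\{1,s\}$ and
write $\theta_s=\theta_\kappa$. The adjunctions give morphisms
$\eta:\operatorname{Id}\to\theta_s$ and
$\varepsilon:\theta_s\to\operatorname{Id}$. Under the self-adjunction of
$\theta_s$ they correspond to each other. If $ws>w$, there are exact sequences
\begin{equation}\label{seq}
\begin{gathered}
0\map\Delta(w\nu)\overset{\eta}{\map}\theta_s\Delta(w\nu)\cong
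\theta_s\Delta(ws\nu)\overset{\varepsilon}{\map}\Delta(ws\nu)\map0,\\
0\map\nabla(ws\nu)\overset{\eta}{\map}\theta_s\nabla(ws\nu)\cong
\theta_s\nabla(w\nu)\overset{\varepsilon}{\map}\nabla(w\nu)\map0.
\end{gathered}
\end{equation}

\sssn
A translation functor $T$ acts on bimodules through the left action. There is
also a functor $T^r$, which tensors the right action with the dual finite
dimensional module and projects to the corresponding right central character.
Functors on the left commute with functors on the right, and
$$
T\cL(N,N')=\cL(N,TN'),\qquad T^r\cL(N,N')=\cL(TN,N').
$$
The transpose of evaluation is coevaluation. Hence on $\cL(N,N')$ the adjunction
morphism $\eta^r:\operatorname{Id}\to\theta_s^r$ is composition with
$\varepsilon:\theta_sN\to N$, and
$\varepsilon^r:\theta_s^r\to\operatorname{Id}$ is composition with $\eta$.

\Def
Put $C_s=\Coker\eta$, $K_s=\Ker\varepsilon$, $C_s^r=\Coker\eta^r$,
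$K_s^r=\Ker\varepsilon^r$. For a reduced expression $w=s_1\dots s_k$ put
$C_w=C_{s_k}\dots C_{s_1}$, and similarly for the other three functors. For
$w^{-1}$ we use the reversed expression.

Since $\eta$ and $\varepsilon$ correspond under adjunction, $C_{w^{-1}}$ is left
adjoint to $K_w$, and $C^r_{w^{-1}}$ is left adjoint to $K^r_w$.

\subsection{Two constructions of principal series.}\label{abcd}
Let $a,b,c,d\in W_\Lambda$ be the shortest elements such that
$$
\lambda=w_0a\lambda_0,\quad\mu=w_0b\mu_0,\quad
\lambda'=c\lambda_0,\quad\mu'=d\mu_0.
$$
Denote the simple module $\Delta(w_0\nu)=\nabla(w_0\nu)$ by $L$.

\sssn\label{two}
\Lemma
We have
\begin{align*}
I(\lambda,\mu)&\cong T_{\lambda_0}T^r_{\mu_0}C_aC^r_b\,\cL(L,L),\\
I(\lambda',\mu')&\cong T_{\lambda_0}T^r_{\mu_0}K_cK^r_d\,I(\nu,\nu).
\end{align*}

\dok
The group $\Ext^1_\cO(N,N')$ vanishes when $N$ has a Verma flag and $N'$ has a
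dual Verma flag. By~\eqref{types} the first sequence in~\eqref{seq} therefore
remains exact under $\cL(-,\nabla(x\nu))$, and the second one remains exact under
$\cL(\Delta(x\nu),-)$. So for $ws>w$ and any $x\in W_\Lambda$
\begin{align*}
C_sI(ws\nu,x\nu)&\cong I(w\nu,x\nu),&K_sI(w\nu,x\nu)&\cong I(ws\nu,x\nu),\\
C^r_sI(x\nu,ws\nu)&\cong I(x\nu,w\nu),&K^r_sI(x\nu,w\nu)&\cong I(x\nu,ws\nu).
\end{align*}
By induction $C_aC_b^r\cL(L,L)\cong I(w_0a\nu,w_0b\nu)$ and
$K_cK_d^rI(\nu,\nu)\cong I(c\nu,d\nu)$. It remains to apply
$T_{\lambda_0}T^r_{\mu_0}$. \qed

\section{Reduction to category $\cO$}

\ssn
Denote by $V^\g$ the invariants of the adjoint action on a Harish-Chandra
bimodule $V$. This functor is exact. The left and the right actions of the
centre of $U$ agree on $V^\g$.

\sssn\label{sph}
\Lemma
Let $V$ be a Harish-Chandra bimodule killed by a power of $\m$ on each side.
Then $\Hom(V,I(\nu,\nu))^*\cong V^\g/\m V^\g$.

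\dok
Put $N=V\otimes_U\Delta(\nu)\in\cO$. Then
$\Hom(V,I(\nu,\nu))=\Hom_\g(N,\nabla(\nu))$. As $\nu$ is dominant, $N$ has no
weights above $\nu-\rho$. Hence the dual of this space is
$$
N_{\nu-\rho}=\Hom_\g(\Delta(\nu),N)=\cL(\Delta(\nu),N)^\g.
$$
By the theorem of Bernstein and Gelfand ([BG], 5.9), for dominant regular $\nu$
the canonical map $V/V\m\to\cL(\Delta(\nu),V\otimes_U\Delta(\nu))$ is an
isomorphism. Now take invariants. \qed

\ssn\label{word}
Consider the sequence $J_1,\dots,J_n$ of sets of simple reflections obtained by
writing down, in this order,
$$
\begin{gathered}
\text{the letters of }a,\qquad\{s\,|\,s\lambda_0=\lambda_0\},\qquad
\text{the letters of }c^{-1},\\
\text{the letters of }d,\qquad\{s\,|\,s\mu_0=\mu_0\},\qquad
\text{the letters of }b^{-1}.
\end{gathered}
$$
Each letter counts as a one-element set. Let $m=\ell(a)+\ell(c)+1$ be the number
of terms in the first line. We call an index $k$ {\em marked} if it comes from a
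letter, so all indices but two are marked.

Let $\theta_k$ be the functor attached to the $k$-th term. It is $\theta_s$,
$\theta_{\lambda_0}$ or $\theta_{\mu_0}$. Put $\Theta=\theta_n\dots\theta_1$. For
marked $k$ let $\Theta_k$ be the same product without the $k$-th factor, and let
$\eta_k:\Theta_k\to\Theta$ be induced by $\eta$. Put
$$
E=\Hom_\g(L,\Theta L),\qquad E_k=\Hom_\g(L,\Theta_kL).
$$
We let the centre of $U$ act on $E$ through its action on the intermediate
module $\theta_m\dots\theta_1L$.

\sssn\label{alg}
\Prop
$$
\Hom(I(\lambda,\mu),I(\lambda',\mu'))^*\cong
E\Big/\Big(\m E+\sum_{k\text{ marked}}\eta_kE_k\Big).
$$

\dok
By Lemma~\ref{two} and adjunction,
$\Hom(I(\lambda,\mu),I(\lambda',\mu'))=\Hom(V,I(\nu,\nu))$, where
$$
V=(C_{c^{-1}}\theta_{\lambda_0}C_a)\,
(C^r_{d^{-1}}\theta^r_{\mu_0}C^r_b)\,\cL(L,L).
$$
Put $\Phi=\theta_m\dots\theta_1$ and $\Psi=\theta_{m+1}\dots\theta_n$, and let
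$\Phi_k$, $\Psi_k$ be obtained by omitting $\theta_k$. All the functors $\theta$
are exact. Hence the iterated cokernel $V$ is the cokernel of the map
$$
\bigoplus_{k\le m}\cL(\Psi L,\Phi_kL)\ \oplus\
\bigoplus_{k>m}\cL(\Psi_kL,\Phi L)\map\cL(\Psi L,\Phi L).
$$
Here $k$ runs over the marked indices. The map is induced by $\eta$ on the first
sum and by $\varepsilon$ on the second.

Take invariants. The adjoint of $\Psi$ is $\theta_n\dots\theta_{m+1}$, so the
target becomes $\Hom_\g(\Psi L,\Phi L)=E$, with the action of the centre
described above. The $k$-th summand becomes $E_k$. Its map to $E$ is $\eta_k$ in
both cases, because adjunction turns $\varepsilon$ into $\eta$. Thus
$V^\g=E/\sum\eta_kE_k$, and Lemma~\ref{sph} finishes the proof. \qed

\section{Bott--Samelson varieties}

\subsection{Soergel's functor.}\label{soergel}
Let $D=H^*(H/B,\CC)$ be the coinvariant algebra of $W_\Lambda$, with maximal
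ideal $D_+$. For a set $J$ of simple reflections let $W_J$ be the subgroup that
it generates, $D^J$ the invariants of $W_J$, and $P_J\supset B$ the
corresponding parabolic subgroup of $H$.

Let $\VV$ be the exact functor on the block of $\Delta(\nu)$ represented by the
projective cover of $L$. The following is proved in [So], Section 2.

(i) The endomorphism algebra of this projective cover is $D$, and the centre
of $U$ maps onto it. So $\VV$ takes values in $D$-modules and $\m$ acts through
$D_+$. We have $\VV L=\VV\Delta(\nu)=\CC$.

(ii) $\VV$ is fully faithful on projective modules.

(iii) $\VV\theta_\kappa\cong D\otimes_{D^J}\VV$, where $W_J$ is the stabilizer
of $\kappa$.

In particular $\VV\Theta L$ and $\VV\Theta\Delta(\nu)$ are both isomorphic to
$$
M=D\otimes_{D^{J_n}}D\otimes_{D^{J_{n-1}}}\dots\otimes_{D^{J_2}}
D\otimes_{D^{J_1}}\CC.
$$
Put $\Soc M=\Hom_D(\CC,M)$. It is the annihilator in $M$ of the leftmost copy
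of $D_+$.

\ssn
Let $o\in H/B$ be the base point. Denote by $\cZ$ the variety of sequences
$(x_0,\dots,x_n)$ in $H/B$ such that $x_0=o$ and the points $x_{k-1}$, $x_k$ have
the same image in $H/P_{J_k}$. It is a tower of pullbacks of the fibrations
$H/B\to H/P_{J_k}$, hence it is smooth and projective. By the Leray--Hirsch
theorem $H^*(\cZ)=M$. The $k$-th copy of $D$ from the right acts by pullback
along $x_k$. Put
$$
Z=\{x_n=o\}\subset\cZ.
$$
For marked $k$ put $\cZ_k=\{x_{k-1}=x_k\}$ and $Z_k=Z\cap\cZ_k$. These are the
varieties $\cZ$ and $Z$ for the sequence with $J_k$ omitted.

\sssn\label{socle}
\Lemma
The functor $\VV$ and the cycle class map $A_*(Z)\to H^*(\cZ)$ give isomorphisms
$$
E\cong\Soc M\cong A_*(Z).
$$

\dok
Let $N$ be the number of sequences $(u_1,\dots,u_n)$ with $u_k\in W_{J_k}$ and
$u_1\dots u_n=1$. The module $\Delta(\nu)$ is projective. By~\ref{soergel}(ii)
and~\eqref{class}
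$$
\dim\Soc M=\dim\Hom_\g(\Delta(\nu),\Theta\Delta(\nu))=N.
$$
The module $\Theta L$ has a dual Verma flag and $L$ is a Verma module. So
$\dim E$ is the multiplicity of $\nabla(w_0\nu)$ in $\Theta L$, which is again
$N$ by~\eqref{class}. The map $E\to\Soc M$ is injective, since $L$ is simple and
$\VV L\ne0$. Hence it is bijective.

Choose a regular cocharacter of the torus $B\cap B^-$ for which the attracting
cell of $o$ in $H/B$ is $\{o\}$. Its fixed points in $\cZ$ are indexed by
$\prod W_{J_k}$, and $N$ of them lie in $Z$. By [BB] the attracting cells form a
paving of $\cZ$ by affine spaces, so the classes of their closures form a basis
of $H^*(\cZ)$. By the choice of the cocharacter, a point of $\cZ$ lies in $Z$ if
and only if its limit does. Thus $Z$ is paved by $N$ of these cells. It follows
that $A_*(Z)$ has dimension $N$ and embeds in $H^*(\cZ)$. The map $x_n$ is
constant on $Z$, so the image lies in $\Soc M$. By dimension it is the whole
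of $\Soc M$. \qed

The same proof gives $E_k\cong A_*(Z_k)$.

\sssn\label{gysin}
\Lemma
The isomorphism $E\cong A_*(Z)$ takes $\eta_kE_k$ to the image of $A_*(Z_k)$. It
takes $\m E$ to the sum of the subspaces $c_1(x_m^*\chi)\cap A_*(Z)$, where
$\chi$ runs over the line bundles on $H/B$ attached to characters of $B$.

\dok
Let $J_k=\{s\}$. The morphism $\VV\eta:\VV\to D\otimes_{D^s}\VV$ is determined by
its value on the projective cover of $L$. Hence it is induced by a map of
$D$-bimodules $D\to D\otimes_{D^s}D$. The inclusion $\cZ_k\subset\cZ$ is a
transversal base change of the diagonal
$$
H/B\map H/B\times_{H/P_s}H/B.
$$
So its Gysin map is also induced by such a map of bimodules.

Since $D^s\subset D$ is a Frobenius extension, these bimodule maps form a free
module of rank one over the local ring $D$. Both of our maps are generators,
because they remain nonzero after applying $-\otimes_D\CC$. Indeed,
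$\eta:L\to\theta_sL$ is injective by~\eqref{seq}, and the class of a point
of $\PP^1$ is nonzero. Therefore $\VV\eta_k$ and the Gysin map differ by an
automorphism of the $D$-module $H^*(\cZ_k)$. Such an automorphism preserves the
socle, which gives the first statement.

By~\ref{soergel}(i) the ideal $\m$ acts on $E$ through the $m$-th copy of $D_+$.
That ideal is generated by the classes $c_1(\chi)$. The second statement now
follows from the projection formula. \qed

\subsection{Proof of Theorem~\ref{main}.}\label{proof}
Let $Z^\circ\subset Z$ be the complement of all the $Z_k$. Combine
Proposition~\ref{alg}, Lemma~\ref{gysin} and the exact sequence
$$
\bigoplus_kA_*(Z_k)\map A_*(Z)\map A_*(Z^\circ)\map0.
$$
We see that the dual of the space of intertwining operators is
\begin{equation}\label{quot}
A_*(Z^\circ)\Big/\sum_\chi c_1(x_m^*\chi)\cap A_*(Z^\circ).
\end{equation}
Let $X'\to Z^\circ$ be the pullback of the $B$-torsor $H\to H/B$ along $x_m$.
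Passing to a $\CC^\times$-torsor divides the Chow groups by the image of its
first Chern class. Passing to a bundle of affine spaces only shifts their
degrees (see [Fu]). Hence~\eqref{quot} equals $A_*(X')$.

It remains to identify $X'$. A point of $X'$ is a point of $Z^\circ$ together
with $h\in H$ such that $x_m=ho$. Recall that a chain of successively distinct
flags which starts at $go$ and follows a reduced expression of $w$ is determined
by its end, and the end runs over $gBwB/B$. The elements $a,b,c,d$ are shortest
in their cosets. So their cells in $H/B$ project isomorphically onto the
corresponding cells in $H/P_\lambda$ or $H/P_\mu$.

Consequently a point of $X'$ is the same as $h$ together with the two points
$y_1\in H/P_\lambda$ and $y_2\in H/P_\mu$ which occur at the unmarked steps,
subject to the conditions
$$
y_1\in BaP_\lambda/P_\lambda\ \cap\ hBcP_\lambda/P_\lambda,\qquad
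y_2\in BbP_\mu/P_\mu\ \cap\ hBdP_\mu/P_\mu.
$$
If $\dot w_0\in H$ represents $w_0$, the conditions say that $y=(y_1,y_2)$ lies in
$\dot w_0^{-1}S^-\cap hS^+$. So $(h,y)\mapsto(\dot w_0h,h^{-1}y)$ is an
isomorphism from $X'$ to $X$. \qed

\section{Corollaries and examples}

\ssn
The classes of the irreducible components of a variety are linearly independent
in its Chow groups. This gives the following statement. Its first part is a
geometric answer to the question settled in [Ab].

\sssn\label{comp}
\Cor
A nonzero operator $I(\lambda,\mu)\to I(\lambda',\mu')$ exists if and only if some
$H$-orbit in $Y$ meets both $S^-$ and $S^+$. The number of independent operators
is at least the number of irreducible components of $X$. \qed

\sssn
\Rem
Let the weights be integral and let $\mu$ be regular. Then
$-\otimes_U\Delta(\mu_0)$ is fully faithful on principal series [BG] and takes
them to twisted Verma modules [AL]. So Theorem~\ref{main} also computes the
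homomorphisms between the latter.

\subsection{Regular parameters.}
Let $t_w$ be the standard basis of the Hecke algebra of $W_\Lambda$, with
$t_s^2=(q-1)t_s+q$. Let $\tau$ denote the coefficient of $t_1$.

\sssn\label{hecke}
\Cor
For regular $\lambda$ and $\mu$ the number of independent operators is at least
the leading coefficient of the polynomial $\tau(t_at_{c^{-1}}t_dt_{b^{-1}})$.

\dok
The polynomial counts the points of $Z^\circ$ over $\FF_q$. By the Lang--Weil
estimate its leading coefficient is the number of components of $Z^\circ$ of
maximal dimension. The components of $X$ are in bijection with those
of $Z^\circ$. \qed

\sssn
\Prop
Let $\g=\mathfrak{sl}_{2r}$ and let $a$ be the permutation which exchanges $i$
and $i+r$ for $1\le i\le r$. Then
$$
\dim\Hom(I(w_0a\rho,w_0a\rho),I(a\rho,a\rho))\ge r!\,.
$$

\dok
Here $a=b=c=d$ and $\ell(a)=r^2$. Write $t_{a^{-1}}t_a=\sum N_wt_w$. Then
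$q^{\ell(w)}N_w$ counts the pairs of $\FF_q$-points of $BaB/B$ in relative
position $w$. This cell is the space of $r\times r$ matrices. The relative
position of two points with difference $A$ is the Bruhat cell of
$\left(\begin{smallmatrix}1&0\\A&1\end{smallmatrix}\right)$. That cell depends
only on the orbit of $A$ under left and right multiplication by invertible upper
triangular matrices. It also determines the orbit, through the ranks of the lower
left corners of $A$.

The orbits are indexed by partial permutation matrices. An orbit of rank $k$ has
$(q-1)^k$ times a power of $q$ points. So for the corresponding $w$ the function
$f_w=q^{\ell(w)/2-r^2}N_w$ is $(q-1)^k$ times a power of $q^{1/2}$. On the other
hand $f_w$ is a structure constant for the basis $q^{-\ell(w)/2}t_w$, hence a
polynomial in $z=q^{1/2}-q^{-1/2}$. This forces $f_w=z^k$. Using
$N_{w^{-1}}=N_w$ we obtain
$$
\tau((t_{a^{-1}}t_a)^2)=\sum_wq^{\ell(w)}N_w^2
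=q^{2r^2}\sum_{k=0}^rk!\binom rk^2z^{2k}.
$$
The leading coefficient is $r!$, and Corollary~\ref{hecke} applies. \qed

\subsection{A singular example.}
The inequality in Corollary~\ref{comp} can be strict. Let $\g=\mathfrak{sl}_4$
and $H=GL_4$, and let $\epsilon_1,\dots,\epsilon_4$ be the weights of $\CC^4$.
Take $\lambda=\mu=\epsilon_2$ and $\lambda'=\mu'=\epsilon_3$. Then
$Y=\PP^3\times\PP^3$. A point of $X$ consists of $h\in GL_4$ and two vectors
$y_i=(u_i,v_i,1,0)$ with $(hy_i)_1=0$ and $(hy_i)_2\ne0$. After eliminating
$h_{13}$ we find that $X$ is open in the product of an affine space and the
quadric cone
$$
h_{11}(u_1-u_2)+h_{12}(v_1-v_2)=0.
$$
The Chow groups of the cone are spanned by its fundamental class and the class of
a plane. No nonzero multiple of the plane is a Cartier divisor at the vertex, and
$X$ contains points over the vertex. So both classes survive on $X$. Thus $X$ is
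irreducible, while
$$
\dim\Hom(I(\epsilon_2,\epsilon_2),I(\epsilon_3,\epsilon_3))=2.
$$

\section{Isomorphisms between principal series}

\ssn
In this section $\lambda$ and $\mu$ are regular and integral. By [BG] the
Harish-Chandra bimodules killed by $\m_\mu$ on the right form a category
equivalent to the integral part of $\cO$. We use the result of [St] that
$I(\lambda,\mu)$ has no self-extensions in this category.

Let $R$ be the completed local ring of $\h^*$ at $0$, with maximal ideal $\n$.
Fix $w\in W$. By~\ref{facts}(ii) the families $I(\lambda+\xi,\mu+\xi)$ and
$I(w(\lambda+\xi),w(\mu+\xi))$ define bimodules $V$ and $V'$ over $R$, whose
isotypic components are free of finite rank. On both of them the centre of $U$
acts on the right through the same homomorphism to $R$. This homomorphism takes
$\m_\mu$ into $\n$.

\sssn\label{lift}
\Lemma
Every isomorphism $V/\n V\cong V'/\n V'$ lifts to an isomorphism $V\cong V'$.

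\dok
Put $V_i=V/\n^iV$ and $V'_i=V'/\n^iV'$. Suppose that we have an isomorphism
$V_i\cong V'_i$ for some $i\ge1$. The fibre product $G$ of $V_{i+1}$ and
$V'_{i+1}$ over it fits into an exact sequence
$$
0\map V'_1\otimes\n^i/\n^{i+1}\map G\map V_{i+1}\map0.
$$
The last term is free over $R/\n^{i+1}$, so the sequence remains exact modulo
$\n$. It then becomes an extension of $I(\lambda,\mu)$ by a sum of copies of
itself, killed by $\m_\mu$ on the right. Hence it splits. Composing a retraction
with $G\to G/\n G$ we split the original sequence as well. This gives a lift
$V_{i+1}\to V'_{i+1}$, which is invertible by Nakayama's lemma. Now pass to the
limit in each isotypic component. \qed

\subsection{Proof of Theorem~\ref{iso}.}
By~\ref{facts}(i) isomorphic principal series have conjugate parameters. So let
$(\lambda',\mu')=(w\lambda,w\mu)$. Compose the operators of~\ref{facts}(iii) along
a reduced expression of $w$. We get an isomorphism $A:V\to V'$ over the field of
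fractions of $R$, which is independent of $\xi$ on the minimal $K$-type. Its
factors $A_\alpha$ are indexed by the roots $\alpha>0$ with $w\alpha<0$, and
$A_\alpha$ depends only on $\langle\xi,\alpha^\vee\rangle$.

If $\langle\lambda,\alpha^\vee\rangle\langle\mu,\alpha^\vee\rangle<0$ for all
these roots, then all the factors are invertible at $\xi=0$. Hence the two
principal series are isomorphic.

Conversely, suppose that they are isomorphic. Lemma~\ref{lift} gives an
isomorphism $V\cong V'$ over $R$. After multiplication by a unit of $R$ it agrees
with $A$ on the minimal $K$-type. By~\ref{facts}(ii) this $K$-type generates $V$
over the field of fractions, so the isomorphism equals $A$. Thus neither $A$ nor
$A^{-1}$ has a pole along a hyperplane through $0$.

Assume that $\langle\lambda,\alpha^\vee\rangle\langle\mu,\alpha^\vee\rangle>0$
for one of our roots. By the formula in~\ref{facts}(iii) either $A_\alpha$ or
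$A_\alpha^{-1}$ has a pole along $\langle\xi,\alpha^\vee\rangle=0$ on some
$K$-type. The other factors are invertible at the generic point of this
hyperplane. So $A$ or $A^{-1}$ has a pole there, a contradiction. \qed

\section*{References}
\noindent
$\text{[Ab]}$ N.~Abe. {\it On the existence of homomorphisms between principal
series representations of complex semisimple Lie groups.} J. Algebra {\bf 330}
(2011), 468--481.\\
$\text{[AL]}$ H.~H.~Andersen, N.~Lauritzen. {\it Twisted Verma modules.} In:
Studies in memory of Issai Schur, Progr. Math. {\bf 210}, Birkh\"auser (2003),
1--26.\\
$\text{[Ar]}$ S.~M.~Arkhipov. {\it A new construction of the semi-infinite BGG
resolution.} Preprint (1996).\\
$\text{[BB]}$ A.~Bia\l ynicki-Birula. {\it Some theorems on actions of algebraic
groups.} Ann. of Math. {\bf 98} (1973), 480--497.\\
$\text{[BG]}$ J.~N.~Bernstein, S.~I.~Gelfand. {\it Tensor products of finite and
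infinite dimensional representations of semisimple Lie algebras.} Compositio
Math. {\bf 41} (1980), 245--285.\\
$\text{[Br]}$ F.~Bruhat. {\it Sur les repr\'esentations induites des groupes de
Lie.} Bull. Soc. Math. France {\bf 84} (1956), 97--205.\\
$\text{[Du]}$ M.~Duflo. {\it Repr\'esentations irr\'eductibles des groupes
semi-simples complexes.} Lecture Notes in Math. {\bf 497}, Springer (1975),
26--88.\\
$\text{[Fu]}$ W.~Fulton. {\it Intersection theory.} Springer (1984).\\
$\text{[GL]}$ P.~Galashin, T.~Lam. {\it Positroids, knots, and $q,t$-Catalan
numbers.} Duke Math. J. {\bf 173} (2024).\\
$\text{[Ir]}$ R.~S.~Irving. {\it Shuffled Verma modules and principal series
modules over complex semisimple Lie algebras.} J. London Math. Soc. (2) {\bf 48}
(1993), 263--277.\\
$\text{[J1]}$ J.~C.~Jantzen. {\it Moduln mit einem h\"ochsten Gewicht.} Lecture
Notes in Math. {\bf 750}, Springer (1979).\\
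$\text{[J2]}$ J.~C.~Jantzen. {\it Einh\"ullende Algebren halbeinfacher
Lie-Algebren.} Springer (1983).\\
$\text{[Ro]}$ R.~Rouquier. {\it Categorification of $\mathfrak{sl}_2$ and braid
groups.} Contemp. Math. {\bf 406} (2006), 137--167.\\
$\text{[So]}$ W.~Soergel. {\it Kategorie $\cO$, perverse Garben und Moduln \"uber
den Koinvarianten zur Weylgruppe.} J. Amer. Math. Soc. {\bf 3} (1990),
421--445.\\
$\text{[St]}$ C.~Stroppel. {\it Homomorphisms and extensions of principal series
representations.} J. Lie Theory {\bf 13} (2003), 193--212.\\
$\text{[Tr]}$ M.-T.~Q.~Trinh. {\it From the Hecke category to the unipotent
locus.} Preprint (2021).\\
$\text{[WW]}$ B.~Webster, G.~Williamson. {\it A geometric construction of colored
HOMFLYPT homology.} Geom. Topol. {\bf 21} (2017), 2557--2600.

\end{document}
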